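\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{ques}[prop]{Question}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand\BP[1]{B_{#1}^{+}}
\newcommand\BPr[1]{\widetilde{B}_{#1}^{+}}
\newcommand\sg[2]{\sigma_{#1}^{(#2)}}
\newcommand\SSS{\mathcal{S}}
\newcommand\RRR{\mathcal{R}}

\begin{document}

\title{A universality theorem for colored braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{monoid presentation, cancellativity, colored braids, embedding theorem, word problem, Reidemeister moves, PSPACE-completeness}

\subjclass{20M05, 20F36, 57K10, 68Q17}

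\begin{abstract}
We determine the finitely generated submonoids of the restricted colored braid monoids with many strands: they are exactly the graded monoids whose word problem is solvable in linear space. In particular, restricted colored braid monoids need not be cancellative, and we give a counter-example with six strands and two colors. With two colors, the defining relations are the third Reidemeister moves. We deduce that it is PSPACE-complete to decide whether two braid diagrams are connected by such moves, and whether a link diagram can be simplified without adding crossings.
\end{abstract}

\maketitle

Garside~\cite{Gar} proved that the positive braid monoid~$\BP n$ is cancellative and embeds in the braid group~$B_n$. In the form of subword reversing, his argument has since been applied to many presentations of a similar shape. In~\cite{Deh}, Dehornoy extends the method to presentations with arbitrarily many relations, and proves cancellativity for the monoid~$\BP{n,C}$ of positive $n$-strand braids with crossings colored by a set~$C$. This monoid has generators~$\sg ia$, with $1 \le i < n$ and $a \in C$, and relations
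\begin{align*}
\sg ia \sg jb &= \sg jb \sg ia &&\text{for } |i-j| \ge 2,\\
\sg ia \sg jb \sg ic &= \sg jc \sg ib \sg ja &&\text{for } |i-j| = 1.
\end{align*}
The \emph{restricted} monoid~$\BPr{n,C}$ of~\cite{BGL} is obtained by keeping the second relation only when $b$ is equal to~$a$ or to~$c$. Dehornoy shows that reversing is not complete for it, and records the open question of whether it is cancellative and embeds in a group~\cite[Question~2.11]{Deh}.

The restriction is a natural one. For $C = \{+,-\}$, read~$\sg i\pm$ as~$\sigma_i^{\pm1}$. Then $\BPr{n,C}$ is the monoid of all $n$-strand braid diagrams up to the third Reidemeister move.

We shall show that these monoids contain everything that their lengths and their word problems allow. Say that a monoid~$M$ is \emph{graded} if there is a homomorphism from~$M$ to~$(\mathbb N,+)$ that vanishes only at~$1$. Our main result is:

\begin{propA}
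There exists~$N$ such that, for $n \ge N$ and $\#C \ge 2$, a finitely generated monoid embeds in~$\BPr{n,C}$ if, and only if,

{\rm(i)} it is graded, and

{\rm(ii)} its word problem is solvable in deterministic linear space.
\end{propA}

In particular, a single monoid~$\BPr{N,C}$ contains every monoid defined by finitely many length-preserving relations. We do not estimate~$N$, but cancellativity fails early:

\begin{propB}
For $n \ge 6$ and $\#C \ge 2$, the monoid~$\BPr{n,C}$ is neither left nor right cancellative. Hence it embeds in no group.
\end{propB}

The construction also has consequences for diagrams.

\begin{propC}
The following hold for every large enough fixed~$n$.

{\rm(i)} It is PSPACE-complete to decide whether two $n$-strand braid diagrams are connected by third Reidemeister moves.

{\rm(ii)} For every~$k$, there are two $n$-strand braid diagrams with $O(k)$~crossings that are connected by third Reidemeister moves, but not by fewer than~$2^k$ of them.

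{\rm(iii)} It is PSPACE-complete to decide whether some sequence of Reidemeister moves decreases the number of crossings of a link diagram without ever increasing it. This remains true for closed braid diagrams with at most $n$~strands.
\end{propC}

In the last subsection, we also answer the other three questions of~\cite{Deh}, by elementary arguments. In particular, the unrestricted monoid~$\BP{n,C}$ does embed in a group.

Proposition~A is in the tradition of Murskii's version of the Higman embedding theorem for semigroups~\cite{Mur}, and of its refinement for time complexity by Birget~\cite{Bir}. There, the ambient semigroup is built from a machine, whereas here it is given in advance. The logical part of our proof adapts known ideas: the passage from machines to relations goes back to Post~\cite{Pos} and Murskii, and the simulation of rewriting by changing one Boolean variable at a time follows Hearn--Demaine~\cite{HeD}, Gopalan et al.~\cite{GKMP}, and Wrochna~\cite{Wro}. The new ingredient is geometric. We superpose two diagrams, each of which admits no move, and we encode Boolean clauses in the way one can slide over the other.

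Concerning Proposition~C, finding short sequences of Reidemeister moves is known to be NP-hard~\cite{KoT,MRST}, and diagrams that resist simplification without added crossings are studied in~\cite{Bur}. We know of no earlier PSPACE-hardness result for the problems in~(i) and~(iii).

\section{Using two-layer diagrams}\label{S:Layers}

After fixing terminology (Section~\ref{SS:Flips}), we describe diagrams in which certain crossings can travel (Section~\ref{SS:Blocks}). This is enough for Proposition~B (Section~\ref{SS:Six}). We then identify what no sequence of relations can change in these diagrams (Section~\ref{SS:Rigid}).

\subsection{Crossings and flips}\label{SS:Flips}

A word in the letters~$\sg ia$ is viewed as a diagram, read from top to bottom, with one crossing for each letter. We write $\alpha \prec \beta$ when the crossing~$\alpha$ precedes the crossing~$\beta$ in the word. Relations of length two are called \emph{commutations}, those of length three are called \emph{flips}, and $\equiv$ denotes the congruence defining~$\BPr{n,C}$.

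The two sides of a relation involve the same pairs of strands, with the same colors, in opposite orders. So each crossing can be followed along a derivation, and we have:
\begin{equation}\label{E:Order}
\parbox{108mm}{two crossings that lie on a common strand change their order only in a flip that involves both of them.}
\end{equation}

A \emph{triangle} in a word consists of two consecutive occurrences of an index~$i$ that are separated by exactly one letter of index~$i \pm 1$, together with that letter. These are the triangular faces of the diagram. Commutations neither create nor destroy triangles, and they can make the three letters of any triangle consecutive.

Relations preserve the set of indices and the set of colors of a word. Hence $\BPr{n,C}$ embeds in~$\BPr{n',C'}$ for $n \le n'$ and $C \subseteq C'$. Until Section~\ref{SS:Unres}, we therefore take $C = \{+,-\}$, the color~$+$ meaning that the strand coming from the left passes over. A triangle can be flipped unless its colors are $+,-,+$ or $-,+,-$. Equivalently, it can be flipped unless its three strands pass over one another cyclically.

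\subsection{Blocks and beads}\label{SS:Blocks}

Our strands are grouped into three \emph{bundles} $X$, $Y$, $Z$. Each bundle is a row of \emph{members}, and distinct members of a bundle never cross. A member is either a \emph{cable}, made of an \emph{upper} strand~$c$ and a \emph{lower} strand~$c'$, or a \emph{guard}, made of one upper strand. A cable is named after its upper strand. Apart from the barriers defined below, the colors are determined by the following rule:
\begin{equation}\label{E:Rule}
\parbox{108mm}{upper strands pass over lower strands; inside each of these two layers, $X$~passes over~$Y$, $Y$ over~$Z$, and $Z$ over~$X$.}
\end{equation}
Under this rule, a triangle can be flipped if, and only if, it involves both layers.

A crossing of the two strands of a cable is called a \emph{bead}. At each height, a cable has a \emph{state}, $+$ or~$-$, which changes at each of its beads. For a cable of~$X$ or~$Z$, the state is~$+$ when the upper strand is on the right. For a cable of~$Y$, it is~$+$ when the upper strand is on the left.

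A \emph{block} is a diagram with no bead in which any two strands from different bundles cross exactly once. It turns the order $X,Y,Z$ of the bundles into $Z,Y,X$, or conversely. We use two kinds of blocks.

\begin{defi}
In a \emph{neutral block}, the whole of~$X$ crosses the whole of~$Y$, then $X$ crosses~$Z$, and then $Y$ crosses~$Z$. Such a block may carry a \emph{barrier} for one or several cables. A barrier for~$c$ is obtained by choosing a guard~$g$ that passes over~$c$, and switching the crossing of~$g$ and~$c'$ in this block, so that $c'$ passes over~$g$.
\end{defi}

The second kind of block starts from the order $X,Y,Z$. It depends on a sign~$\eta$ and on three cables $x$, $y$, $z$, taken in $X$, $Y$, $Z$ respectively. Attach a real number~$m_c$ to each member~$c$, in such a way that:
\begin{itemize}
\item the numbers increase by steps larger than~$2$, from left to right in~$X$ and~$Z$, and from right to left in~$Y$;
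\item we have $m_x = m_y = m_z = 0$, and, for every other choice of one member in each bundle, the sum of the three numbers has absolute value larger than~$3$;
\item if the rightmost member of~$X$ or of~$Z$ is a guard, then all such sums that involve this guard are positive.
\end{itemize}
To achieve this, choose the nonzero numbers linearly independent over~$\mathbb Q$, with those of the two guards large, and rescale. The last condition is used only for Proposition~C(iii).

Next, for each cable~$c$, choose~$d_c$ with $0 < |d_c| < 1$ whose sign is the state of~$c$. Give the strands $c$ and~$c'$ the offsets $o_c = m_c + d_c$ and $o_{c'} = m_c - d_c$, and give each guard~$g$ the offset $o_g = m_g$. Draw the strand~$p$ as the straight line whose abscissa at time~$t$ is $o_p + t$, $-o_p/2$, or $o_p - t$, according as $p$ lies in $X$, $Y$, or~$Z$. For $p$, $q$, $r$ in $X$, $Y$, $Z$ respectively, the crossing times are
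\begin{equation}\label{E:Times}
t(p,q) = -o_p - o_q/2 \qquad\text{and}\qquad t(q,r) = o_r + o_q/2.
\end{equation}
Thus the three lines are concurrent when $o_p + o_q + o_r$ is zero. The crossings come in the order $pq, pr, qr$ when this sum is positive, and in the opposite order when it is negative.

\begin{defi}
A \emph{test block} of type $(x,y,z;\eta)$ is a diagram as above, with no triple point, that satisfies
\begin{equation}\label{E:Test}
\eta\,(d_x + d_y + d_z) > 0.
\end{equation}
\end{defi}

A test block with prescribed states exists if, and only if, at least one of $x$, $y$, $z$ is in state~$\eta$. This is how a clause will be encoded.

\begin{lemm}\label{L:Slide}
{\rm(i)} Two test blocks with the same type, the same numbers~$m_c$, and the same states are equivalent.

{\rm(ii)} Let $T$, $T'$ be two blocks with the same data, except for the state of one cable~$c$. If they carry no barrier for~$c$, then a bead of~$c$ followed by~$T'$ is equivalent to $T$ followed by a bead of~$c$.
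\end{lemm}

\begin{proof}
(i) The families~$(d_c)$ that have the prescribed signs and satisfy~\eqref{E:Test} form an open convex set. Along a generic path in this set, the diagram changes by commutations, and by reversing a triangle whenever three lines become concurrent. This happens only for strands of $x$, $y$, $z$, when a sum $\pm d_x \pm d_y \pm d_z$ vanishes. By~\eqref{E:Test}, the three signs are not all equal. So the triangle involves both layers, and its reversal is a flip.

(ii) We may assume that no crossing lies between the two strands of~$c$. This is automatic, except when $T$ is a test block and $c$ is one of $x$, $y$, $z$. In that case, since both $T$ and~$T'$ exist, another of these three cables is in state~$\eta$. By~(i), we may take its parameter close to~$\eta$, and the other two parameters close to~$0$. We may also assume that $T'$ is obtained from~$T$ by replacing~$d_c$ with~$-d_c$.

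Now push the bead along the strip between $c$ and~$c'$. It meets the strands of the other bundles one at a time. Each time, it forms a triangle that involves both layers, and therefore can be flipped.
\end{proof}

\subsection{A counter-example with six strands}\label{SS:Six}

Write $i$ for~$\sg i+$ and $\bar\imath$ for~$\sg i-$. Put
\begin{align*}
u &= 1 \cdot 2\,3\,\bar4\,5\,3\,\bar2\,4\,3\,\bar1\,\bar2\,3\,\bar4 \cdot 4\,\bar3\,\bar5\,\bar4 \cdot 4\,3\,\bar2\,1\,3\,2\,\bar4\,3\,\bar5\,\bar4\,3\,\bar2 \cdot \bar1,\\
v &= \bar3 \cdot \bar2\,1\,\bar4\,5\,\bar3\,\bar2\,\bar4\,3\,1\,2\,5\,4 \cdot \bar4\,\bar3\,\bar5\,4 \cdot \bar2\,1\,\bar4\,5\,\bar3\,\bar2\,\bar4\,3\,1\,2\,5\,4 \cdot 3.
\end{align*}

\begin{lemm}\label{L:Six}
We have $\bar5\,u \equiv \bar5\,v$ and $u \not\equiv v$.
\end{lemm}

\begin{proof}
Let each bundle consist of a single cable, and name the strands $x,x',y',y,z,z'$ from left to right at the top of~$u$ and~$v$. Both words then obey~\eqref{E:Rule}. Each consists of a bead, a test block~$T_1$ of type $(x,y,z;+)$, a crossing of the cables $x$ and~$y$, a second test block~$T_2$, and a bead. The block~$T_2$ has type $(z,x,y;+)$: the roles of the bundles are permuted cyclically, which preserves~\eqref{E:Rule}. In~$u$, the bead of~$x$ is at the top and the bead of~$y$ is at the bottom. In~$v$, it is the other way round.

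Call a cable \emph{right} or \emph{left} according to the side of its upper strand. The conditions for the two blocks to exist are:
\[
T_1\colon\ x \text{ right, or } y \text{ left, or } z \text{ right};
\qquad
T_2\colon\ x \text{ left, or } y \text{ right, or } z \text{ right}.
\]
In both blocks of~$u$, the cables $x$ and~$y$ are right, and $z$ is left. The letter~$\bar5$ is a bead of~$z$, above which $z$ is right.

We start from~$\bar5\,u$ and use Lemma~\ref{L:Slide} repeatedly. Beads of different cables commute, and a bead of $x$ or~$y$ passes the middle four crossings by two flips. First slide the bead of~$z$ down through~$T_1$. Now $z$ is right in~$T_1$, so this block imposes nothing on $x$ and~$y$. Slide the bead of~$x$ to the bottom, which is allowed because $y$ is right in~$T_2$. Then slide the bead of~$y$ to the top, which is allowed because $x$ is now left in~$T_2$. Finally, $y$ is left in~$T_1$, so the bead of~$z$ can return to the top. We have reached~$\bar5\,v$.

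On the other hand, $u$ has exactly four triangles, formed by the letters in positions $(3,4,6)$, $(9,11,12)$, $(19,20,22)$, and $(25,27,28)$. They read $3\,\bar4\,3$ or $3\,\bar2\,3$, so none can be flipped. Thus only commutations ever apply to~$u$. They keep the first letter of index~$2$ before all letters of index~$3$, so they cannot produce~$v$.
\end{proof}

Reading words backwards preserves the list of relations, so it defines an anti-automorphism of~$\BPr{n,C}$. Hence Lemma~\ref{L:Six} proves Proposition~B.

\subsection{What flips cannot change}\label{SS:Rigid}

From now on, each bundle has a guard at either end, and its other members are cables. A \emph{weave} is a concatenation of neutral blocks, test blocks, and beads. We fix a weave~$W$, and denote by~$pq_k$ the crossing of the strands $p$ and~$q$ that comes from its $k$th block. Let $w$ be any word equivalent to~$W$. It need not be a weave.

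\begin{lemm}\label{L:Rigid}
The following hold in~$w$.

{\rm(i)} If $p$, $q$, $r$ lie in the same layer, or if $q$ and~$r$ belong to distinct members of one bundle, then the crossings of~$p$ with $q$ and~$r$ come in the same order as in~$W$.

{\rm(ii)} Along any strand, the crossings with a given other bundle come block by block. Within each block, the first and the last of them involve guards.

{\rm(iii)} Along an upper strand, all crossings other than beads come block by block.
\end{lemm}

\begin{proof}
In~(i), either two of the three strands never cross, or the three pass over one another cyclically in every block. Barriers do not affect this, as they only switch crossings between different layers. So no flip involves $p$, $q$, $r$, and \eqref{E:Order} applies.

By~(i), if $q$ belongs to a cable, then $pq_k$ remains between the $k$th crossings of~$p$ with the two guards of the bundle of~$q$. Also, the crossings of~$p$ with these two guards keep their order. This gives~(ii). If $p$ is an upper strand, its crossings with all guards keep their order, because guards are upper strands. This gives~(iii).
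\end{proof}

Let $c$ be a cable, and let $p$ be a strand of another bundle. We call the pair $\{pc_k, pc'_k\}$ a \emph{passage} through~$c$ in the $k$th block. By Lemma~\ref{L:Rigid}(ii), before this passage, $p$ has crossed each of $c$ and~$c'$ exactly $k-1$ times. So $p$ arrives from the same side as in~$W$. Between the two crossings of the passage, $p$ separates $c$ from~$c'$, and no bead of~$c$ can occur. Therefore $c$ has a well defined state at each passage, and this state determines which of the two crossings comes first.

\begin{lemm}\label{L:Passage}
{\rm(i)} In~$w$, the passages through a cable come block by block.

{\rm(ii)} A relation applied to~$w$ exchanges a bead and a passage through its cable only if it is the flip of these three crossings. No bead is ever exchanged with the passage of the guard at a barrier for its cable.

{\rm(iii)} If the $k$th block of~$W$ is a test block of type $(x,y,z;\eta)$, then, in~$w$, one of $x$, $y$, $z$ is in state~$\eta$ at some passage of that block.
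\end{lemm}

\begin{proof}
Point~(i) is Lemma~\ref{L:Rigid}(iii) applied to the upper strand of the cable.

(ii) By~\eqref{E:Order}, the relation is a flip involving the bead, $pc_k$, and some crossing~$pc'_l$. It exchanges the last two, so we have $l = k$ by Lemma~\ref{L:Rigid}(ii). At a barrier, $c$ is over~$c'$, $c'$ is over~$g$, and $g$ is over~$c$, so the flip is not allowed.

(iii) We omit the index~$k$. Assume $\eta = +$. By~\eqref{E:Times} and~\eqref{E:Test}, we have $xy \prec yz$ and $y'z' \prec x'y'$ in~$W$, hence in~$w$ by Lemma~\ref{L:Rigid}(i). Suppose that the three cables are in state~$-$ at all passages of the block. Then the two crossings of each passage are ordered as they are by~\eqref{E:Times} when the upper strand has the smaller offset. This gives $yz \prec yz' \prec y'z'$ and $x'y' \prec xy' \prec xy$. We obtain the cycle
\[
xy \prec yz \prec y'z' \prec x'y' \prec xy,
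\]
which is impossible. For $\eta = -$, exchange primed and unprimed letters.
\end{proof}

\section{Embedding monoids}\label{S:Embed}

Call a presentation $(\SSS,\RRR)$ \emph{quadratic} if it is finite and each relation has the form $st = s't'$ with $s,t,s',t'$ in~$\SSS$. We fix such a presentation and assume that $\RRR$ is nonempty, adding a trivial relation if needed. We translate it into Boolean clauses (Section~\ref{SS:Clauses}) and then into weaves (Section~\ref{SS:Weaves}). Proposition~A will follow by choosing the presentation suitably (Section~\ref{SS:Main}).

\subsection{From relations to clauses}\label{SS:Clauses}

We first arrange that only one entry changes at a time. A \emph{symbol} is either a letter of~$\SSS$, or one of three new symbols attached to a relation $\rho\colon st = s't'$, namely two \emph{left} symbols $L_\rho$, $L'_\rho$ and a \emph{right} symbol~$R_\rho$. Two symbols are \emph{adjacent} if they are consecutive in one of the lists
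\[
(s,\ L_\rho,\ L'_\rho,\ s'), \qquad (t,\ R_\rho,\ t').
\]
A sequence of symbols is \emph{admissible} if each~$L_\rho$ is followed by $t$ or~$R_\rho$, each~$L'_\rho$ is followed by $t'$ or~$R_\rho$, and each~$R_\rho$ is preceded by $L_\rho$ or~$L'_\rho$. Equivalently, it does not end with a left symbol, it does not begin with a right symbol, and its consecutive entries avoid a certain set of \emph{forbidden pairs}~$(q,q')$. In a forbidden pair, $q$ is a left symbol or $q'$ is a right symbol. Every symbol is the first entry of some forbidden pair.

A \emph{move} goes from one admissible sequence to another by replacing one entry with an adjacent symbol. The \emph{reading} of an admissible sequence is the word obtained by replacing $L_\rho$ with~$s$, $L'_\rho$ with~$s'$, and $R_\rho$ with $t$ or~$t'$ according as it follows $L_\rho$ or~$L'_\rho$.

\begin{lemm}\label{L:Moves}
Applying a relation of~$\RRR$ to a word can be done by moves. Conversely, a move changes the reading by at most one relation.
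\end{lemm}

\begin{proof}
The relation~$\rho$ is realized by $st$, $L_\rho t$, $L_\rho R_\rho$, $L'_\rho R_\rho$, $L'_\rho t'$, $s't'$. Conversely, a move between a letter and a new symbol leaves the reading unchanged. In a move between $L_\rho$ and~$L'_\rho$, the next entry is either~$R_\rho$, or a letter equal to both $t$ and~$t'$. So the reading changes by~$\rho$.
\end{proof}

We now use Boolean variables, with values $+$ (true) and $-$ (false). A \emph{clause} is a disjunction of literals in distinct variables. Some variables may be \emph{frozen} at a fixed value. A \emph{step} goes from one solution of a system of clauses to another by changing one variable, and two solutions are \emph{connected} if steps lead from one to the other.

\begin{lemm}\label{L:Split}
Let $\omega$ be a literal in a new variable. Let $\Phi'$ be obtained from a system~$\Phi$ by replacing a clause $A \vee B$ with the two clauses $A \vee \omega$ and $\bar\omega \vee B$, or by adding a clause $A \vee \omega$. Then the solutions of~$\Phi$ are exactly the restrictions of those of~$\Phi'$, and two solutions of~$\Phi'$ are connected whenever their restrictions are.
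\end{lemm}

\begin{proof}
The first assertion is clear, and two extensions of one solution differ by at most one step. It remains to extend two solutions that differ by a step using the same value of~$\omega$. In the second case, make $\omega$ true. In the first case, the changed variable occurs at most once in $A \vee B$, so some literal of this clause is true in both solutions. Make $\omega$ false if that literal is in~$A$, and true otherwise.
\end{proof}

Fix $m \ge 1$. We introduce a variable~$\pi_{j,q}$ for $1 \le j \le m$ and each symbol~$q$, and a variable~$e_{j,f}$, called a \emph{port}, for $0 \le j \le m$ and each forbidden pair~$f$. The clauses of the $j$th \emph{cell} are
\begin{gather}
\textstyle\bigvee_q \pi_{j,q}, \qquad \bar\pi_{j,q} \vee \bar\pi_{j,q'} \quad\text{for $q$, $q'$ distinct and not adjacent}, \label{E:Cell}\\
\bar\pi_{j,q} \vee \bar e_{j,f}, \qquad e_{j-1,f} \vee \bar\pi_{j,q'} \quad\text{for each forbidden pair $f = (q,q')$}. \label{E:Port}
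\end{gather}
For $f = (q,q')$, the \emph{rest value} of~$e_{j,f}$ is~$+$ if $q$ is a left symbol, and $-$ otherwise. The ports~$e_{m,f}$ with rest value~$+$ and the ports~$e_{0,f}$ with rest value~$-$ are frozen at their rest values. The effect is to exclude left symbols from the last cell and right symbols from the first one.

Put $Q_j = \{q \mid \pi_{j,q} = +\}$. Each port that is not frozen is a variable of the kind added in Lemma~\ref{L:Split}. Once the ports are eliminated, the clauses say exactly that
\begin{equation}\label{E:Meaning}
\parbox{108mm}{each~$Q_j$ is a nonempty set of pairwise adjacent symbols, and every sequence in $Q_1 \times \dots \times Q_m$ is admissible.}
\end{equation}

We now modify the clauses by means of Lemma~\ref{L:Split}, in the same way in every cell. First, we split the long clause of~\eqref{E:Cell} into clauses with at most three literals. The variables present at this point are called \emph{primary}. Next, we replace each occurrence of a literal~$\ell$ by a new variable~$\omega$, and add the clauses
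\[
\begin{array}{ll}
\bar\omega \vee \bar\omega',\quad \omega' \vee \ell &\text{if $\ell$ is positive},\\
\bar\omega \vee \bar\omega',\quad \omega' \vee \omega'',\quad \bar\omega'' \vee \ell &\text{if $\ell$ is negative},
\end{array}
\]
where $\omega'$ and~$\omega''$ are new as well. This amounts to two or three splittings. Call the resulting system~$\Phi_m$.

In each clause of~$\Phi_m$, all literals have the same sign, which we call the sign of the clause. Each non-primary variable occurs exactly twice, once with each sign, and both times in the same cell. Moreover, we can assign a bundle to each variable so that the variables of any clause receive different bundles. Indeed, put the primary variables in~$X$ and the variables~$\omega''$ in~$Y$. Put the variables~$\omega$ of a common clause in different bundles. Finally, put each~$\omega'$ in a bundle different from those of its two neighbors.

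For each letter~$s$ of~$\SSS$, the clauses \eqref{E:Cell} and~\eqref{E:Port} of the $j$th cell hold when we have $Q_j = \{s\}$ and all ports have their rest values. Fix an extension of this assignment to the other variables of the cell, depending only on~$s$. In this way, each word~$u$ of length~$m$ in~$\SSS^*$ gives a solution~$\theta_u$ of~$\Phi_m$.

\subsection{From clauses to weaves}\label{SS:Weaves}

Variables other than ports are called \emph{inner}. We use one cable for each inner variable of a cell and one cable for each forbidden pair, placed in the assigned bundles. The same cables serve for all cells. We add to each bundle its two guards, and two \emph{constant} cables, which have no bead and are in states $+$ and~$-$. The total number~$n$ of strands does not depend on~$m$.

A clause of sign~$\eta$ is represented by a test block of sign~$\eta$ on the cables of its variables, followed by a neutral block. If the clause has fewer than three variables, we complete it with constant cables in state~$-\eta$. A \emph{cage} for a set of cables consists of two neutral blocks, both carrying barriers for these cables, with one bead of each of these cables in between. A cell is laid out in the following order:
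\begin{enumerate}
\item a cage for the cables of the inner variables;
\item the clauses that contain a port~$e_{j-1,f}$;
\item a cage for the cables of the ports;
\item the remaining negative clauses, and then the remaining positive clauses.
\end{enumerate}
We concatenate the $m$~cells. The \emph{zone} of an inner variable is the part of its cell that follows~(1). The zone of~$e_{j,f}$ lies between the cages~(3) of the cells $j$ and~$j+1$. For $j = 0$ and $j = m$, it extends to the corresponding end of the word.

Each variable occurs only in its zone, and all its occurrences of one sign, called its \emph{early} sign, precede all its occurrences of the other sign. For a primary variable, the early sign is~$-$. For any other variable, it is the sign of the first occurrence.

Let $\theta$ be a solution of~$\Phi_m$. We define a weave~$W(\theta)$ as follows. The cable of a variable enters each of its cages with the early sign as its state, and leaves it in the opposite state. Each variable that is not frozen has one bead of its own. We put this bead at the beginning of the zone if $\theta$ gives the variable its early sign, and at the end of the zone otherwise. A frozen port has no bead. Then, in all blocks of the zone of a variable, the state of its cable is its value under~$\theta$. All test blocks exist, because $\theta$ is a solution. We fix one choice of parameters for each type and each list of states.

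\begin{lemm}\label{L:Simul}
{\rm(i)} If $\theta$ and~$\theta'$ are connected, then $W(\theta) \equiv W(\theta')$ holds.

{\rm(ii)} If a derivation with $\nu$~flips leads from~$W(\theta)$ to~$W(\theta')$, then at most $\nu$~steps lead from~$\theta$ to a solution that agrees with~$\theta'$ on every variable occurring with both signs.
\end{lemm}

\begin{proof}
(i) To perform a step, slide the bead of the changed variable from one end of its zone to the other by Lemma~\ref{L:Slide}. The zone contains no barrier for this cable, and each test block exists for both states, since both assignments are solutions.

(ii) Let $w$ be equivalent to~$W(\theta)$. Say that a literal \emph{holds} in~$w$ if, at some passage in the test block of some clause containing it, the state of its cable is the sign of the literal.

By Lemma~\ref{L:Passage}(i) and~(ii), the passages of a zone remain between the beads of the cages that bound it. So the state at such a passage depends only on whether it precedes or follows the bead of the variable. For a frozen port or a constant cable, the state never changes. The early literal of a variable can hold only if a passage in one of its blocks follows the bead. The opposite literal can hold only if a passage in one of its blocks, which are all later, precedes the bead. By Lemma~\ref{L:Passage}(i), two opposite literals never hold together. By Lemma~\ref{L:Passage}(iii), every clause contains a literal that holds. Hence any assignment that makes true all literals holding in~$w$ is a solution.

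We follow the derivation and maintain such an assignment, starting with~$\theta$. By Lemma~\ref{L:Passage}(ii), a commutation changes the state at no passage, and a flip changes it at one passage at most. So a flip makes at most one new literal hold, and at most one step is needed to update the assignment. At the end, the literals that hold are those that occur in~$\Phi_m$ and are true under~$\theta'$. This gives the last assertion.
\end{proof}

\begin{prop}\label{P:Quad}
For every quadratic presentation $(\SSS,\RRR)$, there exist~$n$ and a substitution~$\phi$ that embeds the monoid presented by $(\SSS,\RRR)$ in~$\BPr{n,\{+,-\}}$. Moreover, if $\nu$~flips, together with commutations, lead from~$\phi(u)$ to~$\phi(v)$, then at most $\nu$~relations of~$\RRR$ lead from~$u$ to~$v$.
\end{prop}

\begin{proof}
In~$W(\theta_u)$, all ports have their rest values. So each cell contains exactly two beads of each non-constant cable, and the strands are in the same order at the beginning and at the end of each cell. The part of~$W(\theta_u)$ that lies in the $j$th cell thus depends only on the $j$th letter~$s$ of~$u$. Call it~$\phi(s)$. Then we have $W(\theta_u) = \phi(u)$, and all words~$\phi(s)$ have the same length.

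Assume that $u$ and~$v$ are $\RRR$-equivalent. By Lemma~\ref{L:Moves}, they are connected by moves. In terms of~\eqref{E:Meaning}, a move from $q$ to~$q'$ in position~$j$ is performed by adding~$q'$ to~$Q_j$ and then removing~$q$. By Lemma~\ref{L:Split}, $\theta_u$ and~$\theta_v$ are connected, and Lemma~\ref{L:Simul}(i) gives $\phi(u) \equiv \phi(v)$.

Conversely, assume that a derivation with $\nu$~flips leads from~$\phi(u)$ to~$\phi(v)$. Then $u$ and~$v$ have the same length. Each~$\pi_{j,q}$ occurs with both signs. So, by Lemma~\ref{L:Simul}(ii), at most $\nu$~steps lead from~$\theta_u$ to a solution with the same sets~$Q_j$ as~$\theta_v$. Along these steps, maintain a sequence in $Q_1 \times \dots \times Q_m$, changing an entry only when it is removed from its set. By~\eqref{E:Meaning}, each such change is a move. Thus at most $\nu$~moves lead from~$u$ to~$v$, and Lemma~\ref{L:Moves} concludes the proof.
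\end{proof}

\subsection{The main result}\label{SS:Main}

By a \emph{machine} we mean a deterministic Turing machine that works inside the squares occupied by its input, which has length at least two. Since the tape alphabet can be enlarged, machines perform all deterministic linear space computations. A configuration is written as a word whose first and last letters carry end marks, and in which exactly one letter carries the head and its control state. Each transition rewrites this letter and one of its neighbors, and never crosses an end mark. Thus the transitions form a quadratic presentation. We use Post's observation~\cite{Pos}: by determinism, if two configurations are equivalent under this presentation and one of them leads to a halting configuration, then the other leads to the same one.

\begin{lemm}\label{L:Machine}
Let $\Gamma$ be a finite alphabet, and let $F$ be a length-preserving map on the words of length at least two in~$\Gamma^*$ that is computable in linear space. Let $\sim_F$ be the congruence generated by the pairs $(u,v)$ with $F(u) = F(v)$. Then $\Gamma^*/{\sim_F}$ embeds in a monoid with a quadratic presentation.
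\end{lemm}

\begin{proof}
Take a machine for~$F$ whose alphabet is disjoint from~$\Gamma$, and contains a copy~$\dot s$ of each letter~$s$ of~$\Gamma$. It goes from an initial configuration~$I(u)$, with the head on the last square, to a halting configuration~$H(F(u))$. We arrange that it begins by checking that the tape is a copy of a word of~$\Gamma^*$, and stops in an error state otherwise. Call a configuration \emph{good for~$u$} if it leads to~$H(F(u))$. If such a configuration has the head on the last square in the initial state, then it is~$I(v)$ for some~$v$ with $F(v) = F(u)$.

Add the letters of~$\Gamma$, and a further copy~$\hat s$ of each of them. If $u$ ends with~$s$, let $J(u)$ be~$I(u)$ with its last letter replaced by~$\hat s$. To the transitions, add the relations
\[
st = J(st), \qquad \hat s\,t = \dot s\,\hat t \qquad (s, t \in \Gamma),
\]
and the finitely many relations that equate the last two letters of some~$J(u)$ with those of~$I(u)$. Then $u$, $J(u)$, $I(u)$, and $H(F(u))$ are all equivalent. So the inclusion of~$\Gamma$ induces a homomorphism from $\Gamma^*/{\sim_F}$ to the presented monoid.

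For injectivity, consider the words that are products of letters of~$\Gamma$, words~$J(u)$, and good configurations. Such a factorization is unique. Replacing each~$J(u)$, and each configuration good for~$u$, by~$u$ gives a well defined element of $\Gamma^*/{\sim_F}$. A relation applied to such a word does one of three things. It exchanges $st$ with~$J(st)$, or $J(u)t$ with~$J(ut)$. Or it exchanges $J(u)$ with~$I(u)$. Or it replaces a configuration good for~$u$ by another one. In each case, the word keeps the required form and the associated element is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~A]
A finitely generated submonoid of~$\BPr{n,C}$ is graded by length, and involves finitely many colors. The words of length~$\ell$ in these colors are the vertices of an undirected graph of size~$2^{O(\ell)}$, whose edges are the applications of relations. By Reingold's theorem~\cite{Rei}, connectivity of two vertices in an undirected graph is decidable in deterministic space logarithmic in the size of the graph. As the edges can be recomputed when needed, the word problem is solvable in space~$O(\ell)$. So (i) and~(ii) are necessary.

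For the converse, we define one universal map~$F$. Let $\Gamma$ consist of $0$, $1$, $\#$, and two brackets. Call a word \emph{formatted} if it has the form $[P\#b_1]\cdots[P\#b_k]$, where $P$ is the binary code of a program and $b_1, \dots, b_k$ are binary words of equal length. Codes of programs may be padded. On a formatted word of length~$\ell$, simulate~$P$ on the list $(b_1, \dots, b_k)$, within space~$\ell$ and for at most $2^\ell$~steps. If $P$ returns a list of the same shape, then $F$ substitutes this list for $(b_1, \dots, b_k)$. In all other cases, $F$ returns its input. This map is computable in linear space. By Lemma~\ref{L:Machine} and Proposition~\ref{P:Quad}, $\Gamma^*/{\sim_F}$ embeds in~$\BPr{N,\{+,-\}}$ for some~$N$.

Let $M$ satisfy (i) and~(ii), let $\lambda$ be a grading, and let $\SSS$ be a finite generating set that does not contain~$1$. Encode each~$s$ of~$\SSS$ by a list of $\lambda(s)$ binary words, standing for $(s,1), \dots, (s,\lambda(s))$, all of one fixed length. Encode words by concatenating these lists. Equivalent words then have codes of the same shape. Let $P$ be a program that sends the code of~$u$ to the lexicographically first code of a word equivalent to~$u$, and that fixes all lists that are not codes. By~(ii), it can be chosen to run in linear space, hence in time~$2^{O(k)}$. After padding~$P$ enough, the bounds in the definition of~$F$ are never reached.

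For $u$ in~$\SSS^*$, let $\gamma(u)$ be the formatted word built from~$P$ and the code of~$u$. Then $\gamma$ is a homomorphism, and equivalent nonempty words $u$, $v$ satisfy $F(\gamma(u)) = F(\gamma(v))$. Conversely, suppose that a factor of~$\gamma(w)$ has the same image under~$F$ as a different word. Then both are formatted, with the same program~$P$ and the same shape, and their lists are codes of equivalent words. So the factor is~$\gamma(u)$ for a factor~$u$ of~$w$, and the other word is~$\gamma(v)$ with $v$ equivalent to~$u$. Hence the $\sim_F$-class of~$\gamma(w)$ consists of the images of the words equivalent to~$w$, and $M$ embeds in $\Gamma^*/{\sim_F}$.
\end{proof}

\section{Applications and complements}

\subsection{Reidemeister moves}

We now prove Proposition~C. Both decision problems lie in PSPACE by Savitch's theorem, since the moves can be guessed one at a time. We fix a machine that decides a PSPACE-complete language, for instance that of true quantified Boolean formulas. We arrange that, when it accepts, it erases its tape and halts with a fixed letter~$\mathtt h$ on the last square. As before, $I(u)$ is the initial configuration for the input~$u$.

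\begin{proof}[Proof of Proposition~C\,{\rm(i)} and~{\rm(ii)}]
An input~$u$ is accepted if, and only if, $I(u)$ is equivalent to the accepting configuration of the same length. So (i) follows from Proposition~\ref{P:Quad}.

For~(ii), apply Proposition~\ref{P:Quad} to the relations
\[
1\mathtt c = \mathtt c0, \qquad 0\mathtt c = 1\mathtt r, \qquad \mathtt r0 = 0\mathtt r, \qquad \mathtt r\$ = \mathtt c\$.
\]
Read from left to right, they run a binary counter, and take at least $2^k$~steps to go from $0^k\mathtt c\$$ to $\mathtt c0^k\$$, where they stop. At most one of them applies from left to right to each word of this class. So the class is a tree, and there is no shorter derivation.
\end{proof}

\begin{proof}[Proof of Proposition~C\,{\rm(iii)}]
Add to the presentation of the machine two letters $\mathtt h'$ and~$\$$, and the relation $\rho\colon \mathtt h\$ = \mathtt h'\$$. For an input~$u$, put $w = I(u)\$$, and let $m$ be its length. The only symbol adjacent to~$\$$ is~$R_\rho$. So, by Lemma~\ref{L:Moves}, $u$ is accepted if, and only if, moves lead from~$w$ to a sequence that does not end with~$\$$. Let $e$ be the port~$e_{m,f}$ for $f = (\$, R_\rho)$. It is not frozen, and it occurs in~\eqref{E:Port} only in the clause $\bar\pi_{m,\$} \vee \bar e$. As in the proof of Proposition~\ref{P:Quad}, we deduce that $u$ is accepted if, and only if, $\theta_w$ is connected to a solution with $e = +$.

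Let $W$ consist of~$\phi(w)$, then an extra bead on the cable of~$e$, and then two neutral blocks that carry barriers for all cables, with one more bead on the cable of~$e$ between them. The strands end in their initial order. Let $D$ be the closure of~$W$. If $u$ is accepted, Lemma~\ref{L:Simul}(i) brings the bead of~$e$ next to the extra bead. The same strand passes over in both, so a second Reidemeister move removes them.

Conversely, assume that third moves turn~$D$ into a diagram with a monogon or a bigon. A closed braid diagram has two \emph{polar} faces, the inner and the outer one. A third move at any other face is a flip in a cyclic permutation of the word. It lifts to a periodic family of flips in the two-way infinite word $\cdots WWW \cdots$. The proofs of Lemmas~\ref{L:Rigid} and~\ref{L:Passage} apply unchanged to this word. The polar faces are bounded by guards, since every other strand has a guard on either side. By Lemma~\ref{L:Rigid}(iii), consecutive corners of a polar face come from the same block or from consecutive blocks. So each polar face always has at least as many sides as $W$ has blocks, and it never takes part in a move. No other face of a closed braid diagram is a monogon. Hence we must reach a bigon.

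Suppose that its corners are $pq_k$ and~$pq_{k+1}$, with $p$ and~$q$ in different bundles. By Lemma~\ref{L:Rigid}(ii), both $p$ and~$q$ are guards. Let $r$ be the rightmost guard of the third bundle. We claim that, in the initial diagram, $r$ crosses $p$ or~$q$ between these two corners. If $r$ lies in~$Y$, this holds because $pq_k$ is the second of the three crossings of $p$, $q$, $r$ in its block. If $r$ lies in $X$ or~$Z$, it holds because, in every block, these three crossings come in the order $XY$, $XZ$, $YZ$. For test blocks, this is the last condition on the numbers~$m_c$. By Lemma~\ref{L:Rigid}(i), the claim remains true after any flips, a contradiction.

So the corners of the bigon are two beads of a cable that are not separated by a barrier. They can only be the bead of~$e$ and the extra bead. Now, in one period, maintain a solution of~$\Phi_m$ as in the proof of Lemma~\ref{L:Simul}(ii). The only difference concerns~$e$, which occurs only negatively: the literal~$\bar e$ holds exactly when a passage of its test block lies between these two beads. When they bound a bigon, $\bar e$ does not hold, so we still have a solution after setting $e = +$. Therefore $u$ is accepted.
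\end{proof}

\subsection{The unrestricted monoid}\label{SS:Unres}

None of these phenomena occurs when all triangles can be flipped. Recall that a monoid satisfies the \emph{$3$-Ore condition} if any three elements that pairwise have a common right multiple have one all together, and likewise for left multiples. The next result answers Questions~2.6 and~2.7 of~\cite{Deh}.

\begin{prop}
For all $n$ and~$C$, the monoid~$\BP{n,C}$ embeds in a group and satisfies the $3$-Ore condition.
\end{prop}

\begin{proof}
Name the strands by their initial positions. Attach to a word its underlying positive braid and, for each pair of strands, the word of~$C^*$ that lists the colors of their successive crossings. These data are invariant under the relations. They also determine the element. Indeed, every derivation between the uncolored words lifts to a derivation between colored words, and a colored word is determined by its uncolored word and its color words. Since $\BP n$ embeds in~$B_n$~\cite{Gar}, we obtain an embedding of~$\BP{n,C}$ in $F_C^{\binom n2} \rtimes B_n$. Here $F_C$ is the free group on~$C$, and $B_n$ permutes the factors as it permutes the pairs of strands.

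If three elements pairwise have common right multiples, then, for each pair of strands, their three color words are prefixes of one of them. The three underlying braids have a common right multiple in~$\BP n$~\cite{Gar}. Color it so that each of its color words extends the three given ones. By the first paragraph, the result is a common right multiple in~$\BP{n,C}$. Left multiples are treated by reading words backwards.
\end{proof}

Question~2.8 of~\cite{Deh} asks whether the $3$-Ore condition is enough to embed a cancellative monoid in a group. The answer is negative. Malcev's monoid
\[
\langle a,b,c,d,a',b',c',d' \mid ac = bd,\ ac' = bd',\ a'c = b'd \rangle^+
\]
is cancellative and embeds in no group~\cite{Mal}, and yet we have:

\begin{fact}
Malcev's monoid satisfies the $3$-Ore condition.
\end{fact}

\begin{proof}
Each side of a relation is a letter of $\{a,b,a',b'\}$ followed by a letter of $\{c,d,c',d'\}$. So relations apply at disjoint pairs of positions, independently of one another. Suppose that $g$ and~$h$ have a common right multiple. If $g$ is shorter than~$h$, it follows that $g$ left divides~$h$. If they are distinct and have the same length, then $g$ is obtained from~$h$ by changing the last letter, exchanging $a$ with~$b$, or $a'$ with~$b'$. Hence, among three elements that pairwise have common right multiples, at most two have maximal length, and any common right multiple of these is a right multiple of all three. The argument for left multiples is symmetric.
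\end{proof}

Finally, the criterion of~\cite{Deh} does show that $\BPr{n,C}$ is cancellative for $n \le 3$. The only grids to be examined are then those of the case $i = j$ in the proof of~\cite[Lemma~2.5]{Deh}, and they use no relation other than the one being tested. With Proposition~B, this leaves two values of~$n$ that we have not settled.

\begin{ques}
For $\#C \ge 2$, are the monoids $\BPr{4,C}$ and~$\BPr{5,C}$ cancellative?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BGL} A.~Berenstein, J.~Greenstein, and J.-R.~Li, preprint, as quoted in~\cite[Section~2.2]{Deh}.

\bibitem{Bir} J.-C.~Birget, \emph{Time-complexity of the word problem for semigroups and the Higman embedding theorem}, Internat. J. Algebra Comput. 8 (1998), 235--294.

\bibitem{Bur} B.~Burton, H.-C.~Chang, M.~L\"offler, C.~Maria, A.~de~Mesmay, S.~Schleimer, E.~Sedgwick, and J.~Spreer, \emph{Hard diagrams of the unknot}, Exp. Math. 33 (2024).

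\bibitem{Deh} P.~Dehornoy, \emph{A cancellativity criterion for presented monoids}, arXiv:1802.04607.

\bibitem{Gar} F.\,A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem{GKMP} P.~Gopalan, P.~Kolaitis, E.~Maneva, and C.~Papadimitriou, \emph{The connectivity of Boolean satisfiability: computational and structural dichotomies}, SIAM J. Comput. 38 (2009), 2330--2355.

\bibitem{HeD} R.~Hearn and E.~Demaine, \emph{PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation}, Theoret. Comput. Sci. 343 (2005), 72--96.

\bibitem{KoT} D.~Koenig and A.~Tsvietkova, \emph{NP-hard problems naturally arising in knot theory}, Trans. Amer. Math. Soc. Ser.~B 8 (2021), 420--441.

\bibitem{Mal} A.~Malcev, \emph{On the immersion of an algebraic ring into a field}, Math. Ann. 113 (1937), 686--691.

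\bibitem{MRST} A.~de~Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer, \emph{The unbearable hardness of unknotting}, Adv. Math. 381 (2021), 107648.

\bibitem{Mur} V.\,L.~Murskii, \emph{Isomorphic embeddability of semigroups with enumerable sets of defining relations in finitely presented semigroups}, Mat. Zametki 1 (1967), 217--224.

\bibitem{Pos} E.~Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic 12 (1947), 1--11.

\bibitem{Rei} O.~Reingold, \emph{Undirected connectivity in log-space}, J. ACM 55 (2008), no.~4, article~17.

\bibitem{Wro} M.~Wrochna, \emph{Reconfiguration in bounded bandwidth and tree-depth}, J. Comput. System Sci. 93 (2018), 1--10.

\end{thebibliography}

\end{document}
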